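\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\pdt}{\partial_t}
\newcommand{\pdx}{\partial_x}
\newcommand{\pdY}{\partial_Y}
\newcommand{\dtau}{\partial_\tau}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\D}{{\cal D}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Amplitude Equations Valid for All Time by Renormalization in Proper Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The renormalization group method is applied to wave packets of the
one-dimensional cubic Klein-Gordon equation, with proper time as the group
parameter. It yields the nonlinear Schr\"odinger equation and corrections of
every order. For a Schwartz envelope of arbitrary size and sufficiently small
$\eps$, we prove that the $N$-th equation has relative error
$O(\eps^{2N}[1+\log(\eps^2\rho)])$ at all proper times $\rho\ge\eps^{-2}$.
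If the amplitude is matched at infinite time, the relative error is
$O(\eps^{2N})$ uniformly and tends to zero as $\rho\to\infty$.
\end{abstract}
\maketitle

The renormalization group (RG) method of L.~Y.~Chen, N.~Goldenfeld and Y.~Oono
\cite{cgo} converts the secular terms of a perturbation series into equations
for slowly varying amplitudes. K.~Matsuba and K.~Nozaki \cite{mn} adapted it to
partial differential equations by stretching every independent variable other
than the RG parameter. Their leading example is
\begin{equation}
\pdt^2u-\pdx^2u+u+\eps^2u^3=0,\label{kg}
\end{equation}
for which they obtained the nonlinear Schr\"odinger (NLS) equation with a
correction and checked its consistency through order $\eps^3$. Their
calculation is formal. Consistency at all orders has since been proved for
classes of ordinary differential equations \cite{kuniba}. The NLS approximation
has been justified for $t=O(\eps^{-2})$ \cite{ksm}, and for related hyperbolic
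systems there are approximations of arbitrary order \cite{lms} and logarithmic
extensions of the time interval \cite{lr}.

Longer times have been reached in the nonrelativistic limit, which is the case
of zero carrier wavenumber. In two dimensions, expansions of any order hold on
algebraically long intervals \cite{lh}. In two and three dimensions, where
solutions scatter to free waves, an envelope equation retaining the second time
derivative has error $O(\eps^2)$ for all time \cite{lw,lly}. On the circle,
uniform approximation is known for small quasi-periodic solutions \cite{bbg}.
On the line the cubic term is of long range. There the large-time behavior of
Eq.~(\ref{kg}) is known for small data \cite{delort,ls1}, and solutions with
large prescribed asymptotic data have been constructed \cite{ls2} (see
\cite{km} for the NLS equation). Neither result covers the initial value problem
for a packet whose envelope has order one, and we know of no justification of
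its amplitude equations for all time.

In this paper we give such a justification at every order. We keep the
prescription of Ref.~\cite{mn}, but take proper time as the RG parameter and
rapidity as the stretched variable. These coordinates are familiar from decay
estimates \cite{klainerman,delort,ls1}. Their advantage here is that every
correction to the NLS equation becomes integrable in time. The equations and
the result are given in (I), and the proof occupies (II)--(IV). Apart from
standard well-posedness theory and Sobolev inequalities, it uses only the
theorem of P.~Deift and X.~Zhou \cite{dz} quoted in (III).

\medskip
(I) We first derive the amplitude equations. Fix a real wavenumber $k$ and a
complex Schwartz function $A$. Put $\omega=\sqrt{1+k^2}$ and $c=k/\omega$, and
let $u$ be the global smooth solution of Eq.~(\ref{kg}) with
\begin{equation}
u(0,x)=A(\eps x)e^{ikx}+c.c.,\qquad
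\pdt u(0,x)=-i\omega A(\eps x)e^{ikx}+c.c.\label{data}
\end{equation}
Inside the light cone we set
\[
t=\rho\cosh y,\quad x=\rho\sinh y,\quad y=y_0+\eps Y,\quad \sinh y_0=k,
\]
and we write
\[
T=\eps^2\rho=e^\tau,\quad \sigma=1/T,\quad \mu=1/\rho=\eps^2e^{-\tau},\quad
z=e^{-i\rho},\quad \jt=1+\tau .
\]
Then $v=T^{1/2}u$ satisfies exactly
\begin{equation}
\partial_\rho^2v+v+\mu(v^3-\sigma\pdY^2v)+\tfrac14\mu^2v=0.\label{hyp}
\end{equation}

We seek a formal solution and an RG equation of the form
\begin{equation}
V=az+\bar a\bar z+\sum_{j\ge1}\mu^jV_j(a),\qquad
\partial_\rho a=\sum_{j\ge1}\mu^jF_j(a).\label{formal}
\end{equation}
Here $F_j$ is a polynomial in $\sigma$, $a$, $\bar a$ and the $Y$-derivatives
of $a$ and $\bar a$. The real polynomial $V_j$ also contains powers $z^n$, with
$n\ne\pm1$. On such series $\partial_\rho$ acts as the derivation $\D$ which
commutes with $\pdY$ and with conjugation and obeys
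\[
\D z=-iz,\quad \D\mu=-\mu^2,\quad \D\sigma=-\mu\sigma,\quad
\D a=\sum\mu^jF_j .
\]
The coefficient of $\mu^j$ in Eq.~(\ref{hyp}) is
\[
[1-(z\partial_z)^2]V_j+(-2iF_jz+c.c.)+Q_j=0,
\]
where $Q_j$ is real and is determined by lower orders. The harmonics $z^{\pm1}$
fix $F_j$, and the others fix $V_j$ because $1-n^2\ne0$. Thus the series
(\ref{formal}) exist and are unique. The equations for higher
$\rho$-derivatives, whose analogues were checked one by one in Ref.~\cite{mn},
are the consequences $\partial_\rho^ma=\D^ma$. The first terms are
$V_1=a^3z^3/8+c.c.$ and
\begin{align*}
F_1&=\tfrac i2(\sigma\pdY^2a-3|a|^2a),\\
F_2&=\tfrac14(\sigma\pdY^2F_1-6|a|^2F_1-3a^2\bar F_1-\sigma\pdY^2a)
+\tfrac i2F_1-\tfrac i8a-\tfrac{3i}{16}|a|^4a .
\end{align*}
By induction, each monomial of $F_j$ or $V_j$ has positive degree in
$(a,\bar a)$ and contains at most $2j$ derivatives in total.

Since $F_2$ contains the backward diffusion $-\sigma\pdY^2a/2$, we cut off high
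wavenumbers in the corrections, as is done in Galerkin averaging
\cite{pasquali}. Let $\chi\in C_0^\infty$ be real, even and equal to $1$ near
$0$, and let $S=\chi(-i\mu^{1/8}\pdY)$. The $N$-th amplitude equation and the
corresponding approximation to $v$ are
\begin{gather}
\dtau a=\tfrac i2(\sigma\pdY^2a-3|a|^2a)+G(a),\qquad
G(a)=\sum_{j=2}^N\mu^{j-1}F_j(Sa),\label{rge}\\
v_N[a]=az+\bar a\bar z+\sum_{j=1}^{N-1}\mu^jV_j(Sa).\label{vN}
\end{gather}
For $N=1$, Eq.~(\ref{rge}) is the cubic NLS equation in other variables.
Indeed, if
\begin{equation}
\partial_Tq=\tfrac i2(\partial_X^2q-3|q|^2q),\qquad q(0,X)=A(X/\omega),
\label{nls}
\end{equation}
then it is solved by the $\eps$-independent function
\begin{equation}
a^0(\tau,Y)=T^{1/2}e^{-iTY^2/2}q(T,TY).\label{lens}
\end{equation}

We also need the amplitude belonging to the exact solution. The function
$w=(v+i\partial_\rho v)/(2z)$ satisfies
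\begin{equation}
v=wz+\bar w\bar z,\qquad
\partial_\rho w=\frac{i\mu}{2z}\left(\sigma\pdY^2v-v^3-\tfrac14\mu v\right).
\label{weq}
\end{equation}
The series $W(a)=(V+i\D V)/(2z)=a+O(\mu)$ solves Eq.~(\ref{weq}) formally. It
has a formal inverse $B(w)=w+\sum\mu^jB_j(w)$, found by successive
substitution. We have $V(B(w))=wz+\bar w\bar z$. Applying $\D$ to $B(W(a))=a$
shows that the derivative of $B(w)$ along Eq.~(\ref{weq}) is
$\sum\mu^jF_j(B(w))$. Hence the finite sum
\[
b=w+\sum_{j=1}^N\mu^jB_j(w)
\]
satisfies the exact identities
\begin{equation}
\begin{split}
\dtau b&=\sum_{j=1}^N\mu^{j-1}F_j(b)+\mu^N\Pi_1(w),\\
v&=bz+\bar b\bar z+\sum_{j=1}^{N-1}\mu^jV_j(b)+\mu^N\Pi_2(w).
\end{split}\label{exact}
\end{equation}
Here $\Pi_1$ and $\Pi_2$ are polynomials in $\mu$, $\sigma$, $z^{\pm1}$, $w$,
$\bar w$ and the $Y$-derivatives of $w$ and $\bar w$, and they vanish at $w=0$.

Let $\|\cdot\|_*$ be the sum of the $L^2$ and $L^\infty$ norms in $Y$. The
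decay factor $T^{-1/2}$ has been removed from $v$, so errors in $v$ are
relative errors. Our result is the following.

{\it For every $A$, $k$ and $N\ge1$ there are $\eps_0>0$ and $C$ such that the
following hold for $0<\eps\le\eps_0$ and all $\tau\ge0$. The solution $a$ of
Eq.~(\ref{rge}) with $a(0)=b(0)$ is global, and
\begin{equation}
\|v-v_N[a]\|_*\le C\eps^{2N}\jt .\label{main1}
\end{equation}
Equation (\ref{rge}) also has a global $H^1$ solution $a^\sharp$ such that
\begin{equation}
\|v-v_N[a^\sharp]\|_*\le C\eps^{2N}e^{-N\tau}\jt^C .\label{main2}
\end{equation}
The amplitude (\ref{lens}), computed directly from $A$, satisfies}
\begin{equation}
\|v-v_1[a^0]\|_*\le C\eps\jt .\label{main3}
\end{equation}

In the proof, $\|f\|_s^2=\sum_{j\le s}\|\pdY^jf\|_{L^2}^2$ for integers
$s\ge0$. Constants $C$ may depend on $A$, $k$, $N$ and the number of
derivatives, but not on $\eps$ or $\tau$. We use the Gagliardo-Nirenberg
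inequality and its consequence for a monomial $\Pi$ of degree $n$ containing
$m$ derivatives:
\begin{equation}
\begin{split}
\|\pdY^if\|_{L^{2j/i}}&\le C\|f\|_\infty^{1-i/j}\|\pdY^jf\|_0^{i/j}
\qquad(0\le i\le j),\\
\|\Pi(f)\|_s&\le C\|f\|_\infty^{n-1}\|f\|_{s+m}.
\end{split}\label{gn}
\end{equation}
The operators $\mu^{m/8}\pdY^mS$ are convolutions with kernels bounded in
$L^1$, and $j-1-2j/8\ge1/2$ for $j\ge2$. Therefore, on bounded sets of
$L^\infty$, the map $v_N$ is uniformly Lipschitz for $\|\cdot\|_*$, and
\begin{equation}
\begin{split}
\|G(f)\|_s&\le C\mu^{1/2}\|f\|_s,\\
\|G(f_1)-G(f_2)\|_s&\le C\mu^{1/2}(1+\|f_1\|_s+\|f_2\|_s)\|f_1-f_2\|_s .
\end{split}\label{G}
\end{equation}
In particular, Eq.~(\ref{rge}) is locally well posed in $H^s$, $s\ge1$, in both
directions of $\tau$, and a solution continues as long as it remains bounded.

\medskip
(II) Let us carry the data (\ref{data}) to the hyperbola $\rho=\eps^{-2}$. We
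shall show that
\begin{equation}
\|w-a^0\|_s\le C\eps\quad\mbox{at }\tau=0,\quad\mbox{for every }s.\label{init}
\end{equation}
Put ${\cal L}=\pdt^2-\pdx^2+1$ and $Z=\eps(x\pdt+t\pdx)$. The field $Z$
commutes with ${\cal L}$ and equals $\pdY$ inside the cone. For real $f$, the
density $e[f]=(f_t^2+f_x^2+f^2)/2$ obeys
\begin{equation}
\pdt e[f]-\pdx(f_tf_x)=f_t{\cal L}f.\label{en}
\end{equation}
Its flux through an arc $\Gamma$ of the hyperbola is
\[
\Phi_\Gamma[f]=\frac12\int_\Gamma
\left[f^2+\frac{f_t^2}{\cosh^2y}+(f_x+f_t\tanh y)^2\right]dx .
\]
On the hyperbola, $dx=\eps^{-1}\cosh y\,dY$ and
$f_\rho=f_t/\cosh y+\eps\tanh y\,Zf$. Hence
\begin{equation}
\|f\|^2_{H^s(\Gamma,dY)}+\|f_\rho\|^2_{H^s(\Gamma,dY)}
\le C\eps\sum_{j\le s+1}\Phi_\Gamma[Z^jf].\label{trace}
\end{equation}
We set $t_1=2\omega\eps^{-2}$ and divide the hyperbola into $\Gamma_1$, where
$t\le t_1$, and $\Gamma_2$, where $t\ge t_1$.

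For $t\le t_1$ we follow the argument of Ref.~\cite{ksm}, adding the field $Z$.
Let $\theta=kx-\omega t$, $\hat T=\eps^2t/\omega$ and $X=\eps(\omega x-kt)$. By
a packet we mean a finite sum of terms $p(\hat T,X;\eps)e^{in\theta}$ in which
$p$ and each of its $\hat T$-derivatives are bounded in the Schwartz space of
$X$, uniformly for $0\le\hat T\le2$ and $\eps\le1$. Since
\[
Z\theta=-X,\qquad ZX=\hat T-\eps cX,\qquad
Z\hat T=\eps c\hat T+\eps^2X/\omega^2,
\]
$Z$ maps packets to packets. The solution of Eq.~(\ref{nls}) is global and
remains in the Schwartz class, so
\[
u_1=q(\hat T,X)e^{i\theta}+\tfrac18\eps^2q(\hat T,X)^3e^{3i\theta}+c.c.
\]
is a packet. Direct substitution shows that ${\cal L}u_1+\eps^2u_1^3$ is
$\eps^3$ times a packet, hence $O(\eps^{5/2})$ in $H^1(dx)$. At $t=0$, the
error $r=u-u_1$ and all its time derivatives are $\eps$ times packets. We claim
that
\begin{equation}
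\|Z^jr\|_{H^2(dx)}+\|\pdt Z^jr\|_{H^1(dx)}\le C\eps^{1/2},\qquad
0\le t\le t_1 .\label{short}
\end{equation}
As long as $\|r\|_{H^1}\le1$ we have
$\|{\cal L}r\|_{H^1}\le C\eps^2\|r\|_{H^1}+C\eps^{5/2}$. Gronwall's inequality
then gives the case $j=0$ for small $\eps$. For $j\ge1$, the lower cases give
${\cal L}Z^jr=-3\eps^2u^2Z^jr+O(\eps^{5/2})$ in $H^1$, and Gronwall's
inequality applies with no further restriction on $\eps$. Integration of
Eq.~(\ref{en}) now gives $\Phi_{\Gamma_1}[Z^jr]\le C\eps$.

On $\Gamma_1$ we have $|\eps Y|\le C$ and
\[
\hat T=\cosh\eps Y+c\sinh\eps Y,\quad X=\eps^{-1}\sinh\eps Y,\quad
\theta=-\rho-\eps^{-2}(\cosh\eps Y-1).
\]
Since $|X|\ge|Y|$ and $q$ decays rapidly, Taylor's formula gives
$u_1=a^0z+c.c.+O(\eps)$ and $\partial_\rho u_1=-ia^0z+c.c.+O(\eps)$ in
$H^s(\Gamma_1,dY)$. On the hyperbola, $v=u$ and $v_\rho=u_\rho+\eps^2u/2$.
Thus Eq.~(\ref{trace}) proves Eq.~(\ref{init}) on $\Gamma_1$.

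To reach $\Gamma_2$ we use weights $\ell=(|x|-t+{\rm const})_+$ vanishing near
$x=0$. For these, Eq.~(\ref{en}) gives
\begin{equation}
\frac d{dt}\int\ell e[f]\,dx+\frac12\int_{\ell>0}f^2dx
\le\int\ell f_t{\cal L}f\,dx .\label{wen}
\end{equation}
Let $e_j$ be the sum of $e[f]$ over $f=Z^iu$ and $f=\pdx Z^iu$ with $i\le j$.
These functions are bounded for $t\le t_1$ by Eq.~(\ref{short}). Taking
$\ell=(|x|-t-t_1)_+$ and applying Gronwall's inequality on $[0,t_1]$, we find
that $\int(|x|-2t_1)_+e_j(t_1)\,dx$ is smaller than any power of $\eps$. Next,
put $x_1=(t_1^2-\eps^{-4})^{1/2}$. The ratio $x_1/t_1$ is a constant larger
than $|c|$, so packets are smaller than any power of $\eps$ for $t=t_1$,
$|x|\ge x_1$. By Eq.~(\ref{short}),
\begin{equation}
\int_{|x|\ge x_1}e_j(t_1)\,dx\le C\eps .\label{tail}
\end{equation}

For $t\ge t_1$ we take $\ell=(|x|-x_1-t+t_1)_+$ and define
\[
J_j=\eps^2\int\ell e_j\,dx,\qquad
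h_j=\eps^2\sum_{i\le j}\|Z^iu\|^2_{H^1(\ell>0)} .
\]
The last two estimates give $J_j(t_1)\le C\eps$. Sobolev's inequality on
half-lines gives $\eps^2|Z^ju|^2\le h_j$ where $\ell>0$. Therefore
Eq.~(\ref{wen}) yields
\[
\dot J_0+\tfrac12h_0\le3h_0J_0 .
\]
For small $\eps$ we have $J_0(t_1)<1/12$. Then $J_0$ does not increase, and
$\int_{t_1}^\infty h_0\,dt\le4J_0(t_1)$.

For $j\ge1$, each cubic term contains at most one factor with $\pdx$. We put
that factor (or any factor, if there is none) in the weighted $L^2$ norm and the
other two in $L^\infty$. If one of these two carries $Z^j$, the remaining
factors carry no $Z$. Thus
\[
\dot J_j+\tfrac12h_j\le Ch_{j-1}J_j+C(h_{j-1}h_jJ_0J_j)^{1/2}
\le\tfrac14h_j+Ch_{j-1}J_j,
\]
and by induction $\int_{t_1}^\infty h_j\,dt\le C$ for every $j$.

Where $\ell>0$ we have $|{\cal L}Z^ju|\le Ch_j\sum_{i\le j}|Z^iu|$. By
Eqs.~(\ref{en}) and (\ref{tail}) and Gronwall's inequality, the energy of
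$Z^ju$ in this region remains $O(\eps)$. The spacelike arcs $\Gamma_2$ start at
$(t_1,\pm x_1)$ and so lie in the closure of the region. Consequently
$\Phi_{\Gamma_2}[Z^ju]\le C\eps$, and Eq.~(\ref{trace}) gives $w=O(\eps)$ in
$H^s(\Gamma_2,dY)$. The same is true of $a^0$, because $\eps|Y|$ is bounded
below on $\Gamma_2$. This proves Eq.~(\ref{init}). It also shows that
$|u|\le C\eps^{1/2}$ at all points with $t\ge t_1$ outside the region
$\rho\ge\eps^{-2}$.

For $\rho\ge\eps^{-2}$, Eq.~(\ref{hyp}) is a semilinear wave equation with a
positive nonincreasing energy. Its solution stays in every $H^s$, and it
coincides with $T^{1/2}u$ by uniqueness in domains of dependence.

\medskip
(III) We next obtain bounds uniform in $\eps$ for all $\tau\ge0$. For a large
envelope, the direct energy estimate allows growth like a large power of $T$.
We shall show that this power can be chosen independently of the number of
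derivatives, after which interpolation removes it.

Let $f$ be one of $a^0$, $a$, $w$, and let $\tilde f$ be $a^0$, $a$, $b$,
respectively. By Eq.~(\ref{init}), all their initial values are
$a^0(0)+O(\eps)$ in every $H^s$. Define $\phi$ and $g$ by
\[
\phi=\frac32\int_0^\tau|\tilde f|^2d\tau',\qquad \tilde f=ge^{-i\phi}.
\]
Suppose that on an interval $[0,\tau_*)$
\begin{equation}
\begin{gathered}
\|f\|_\infty\le M,\qquad \|f\|_0\le L\jt^2,\\
|f(\tau,Y)-f(\tau,Y')|\le L\left(\jt^2|Y-Y'|+\jt^{-1}\right).
\end{gathered}\label{ass}
\end{equation}
We claim that on the same interval, for every $s$,
\begin{equation}
\begin{gathered}
\|g\|_s+e^{\tau/3}\|\dtau g\|_s\le C,\qquad \|\phi\|_s\le C\tau,\\
\|\tilde f\|_s\le C\jt^s,\qquad \|f-\tilde f\|_s\le C\eps e^{-\tau/3},
\end{gathered}\label{con}
\end{equation}
where $C$ may depend on $M$ and $L$ but not on $\tau_*$.

To see this, let $\lambda=\jt^3$ and $f_\lambda=\chi(-i\pdY/\lambda)f$. By
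Eq.~(\ref{ass}), $\|f-f_\lambda\|_\infty\le C\jt^{-1}$. We apply Eq.~(\ref{gn})
to $f-f_\lambda$ and Young's convolution inequality to $f_\lambda$. For
$1\le i<j\le s$ this gives
\begin{equation}
\|\pdY^if\|_{L^{2j/i}}\le C\jt^{-1/s}\|f\|_s^{i/j}+C\lambda^i\|f\|_0^{i/j}.
\label{split}
\end{equation}
Let $Q$ be a product of three factors, each equal to $f$ or $\bar f$. In
$\pdY^jQ$, the terms with all derivatives on one factor contribute at most
$3M^2\|\pdY^jf\|_0$ to the $L^2$ norm. Every other term has a factor to which
Eq.~(\ref{split}) applies, and its other two factors are estimated by
Eq.~(\ref{gn}). The inequalities of H\"older and Young then give, for $s\ge1$,
\begin{equation}
\|Q\|_s\le\left(3M^2+1+C\jt^{-1/s}\right)\|f\|_s+C\jt^{3s+2}.\label{cubic}
\end{equation}

For $f=a^0$ or $a$, put $E_s=\|f\|_s$. The dispersive term does not contribute
to $\dtau E_s$, and $G$ is controlled by Eq.~(\ref{G}). For $f=w$, put
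\[
E_s^2=\tfrac14\left(\|v\|_s^2+\|v_\rho\|_s^2+\mu\sigma\|\pdY v\|_s^2\right)
\ge\|w\|_s^2 .
\]
Since $\mu\sigma$ decreases, Eq.~(\ref{hyp}) gives
$\dtau E_s\le\|v^3\|_s+E_s$. Here $v^3$ is a sum of eight products $Q$ with
coefficients of modulus one. In all three cases,
\[
\dtau E_s\le\left(K+C\jt^{-1/s}\right)E_s+C\jt^{3s+2},\qquad K=24M^2+9 .
\]
The integral of $\jt^{-1/s}$ is $o(\tau)$, so $\|f\|_s\le Ce^{(K+1)\tau}$ with
$K$ independent of $s$. We insert this in
$\|f\|_s\le C\|f\|_0^{1-s/s'}\|f\|_{s'}^{s/s'}$ with $s'$ large, and obtain
\begin{equation}
\|f\|_s\le C_\gamma e^{\gamma\tau}\quad
\mbox{for every $s$ and every $\gamma>0$.}\label{slow}
\end{equation}

By Eqs.~(\ref{exact})--(\ref{G}), there is an integer $m$ depending only on $N$
such that
\begin{equation}
\|\dtau\tilde f-F_1(\tilde f)\|_s+\|f-\tilde f\|_s
\le C\mu^{1/2}\|f\|_{s+m}\le C\eps e^{-2\tau/5}.\label{near}
\end{equation}
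Because $\sigma=e^{-\tau}$, the quantity
\begin{equation}
P[\tilde f]=\dtau\tilde f+\tfrac{3i}2|\tilde f|^2\tilde f\label{P}
\end{equation}
satisfies $\|P[\tilde f]\|_s\le Ce^{-2\tau/5}$. It follows that
$\dtau|\tilde f|^2=2\re(\tilde f\,\overline{P[\tilde f]})$ is integrable in
$\tau$ with values in $H^s$, and hence $\|\phi\|_s\le C\tau$. Finally
$\dtau g=e^{i\phi}P[\tilde f]$, and multiplication by $e^{\pm i\phi}$ has norm
at most $C\jt^s$ on $H^s$. This proves Eq.~(\ref{con}).

We apply the claim first to $a^0$, using Theorem 1.10 of Ref.~\cite{dz}. Let
$i\psi_t+\psi_{xx}-2|\psi|^2\psi=0$ with Schwartz initial data of any size. The
reflection coefficient $R$ of the data is a Schwartz function with $\sup|R|<1$,
and it vanishes identically only for zero data. The theorem states that for
$0<\kappa<1/4$, uniformly in $x$ as $t\to\infty$,
\[
\psi=t^{-1/2}\alpha(\zeta)e^{ix^2/4t-i\nu(\zeta)\log2t}+O(t^{-1/2-\kappa}),
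\qquad\zeta=x/2t .
\]
Here $\nu=-(2\pi)^{-1}\log(1-|R|^2)$, $|\alpha|^2=\nu/2$ and
\[
\arg\alpha=I+\frac\pi4+\arg\Gamma(i\nu)+\arg R,\qquad
I(\zeta)=\frac1\pi\int_{-\infty}^\zeta\log(\zeta-\zeta')\,
d\log(1-|R(\zeta')|^2),
\]
with $\Gamma(\cdot)$ the gamma function. Thus $\alpha$ is $Re^{iI}$ times a
smooth function of $|R|^2$, and $I'=O(\log(2+|\zeta|))$. So $\alpha$ and $\nu$
are bounded and Lipschitz. Taking $\psi(t,x)=\sqrt{3/2}\,q(2t,x)$, we get
\begin{equation}
a^0=\tfrac2{\sqrt3}\alpha(Y)e^{-i\nu(Y)\tau}+O(e^{-\tau/5})\label{a0}
\end{equation}
uniformly in $Y$. Since $\|a^0\|_0$ is conserved, $a^0$ satisfies
Eq.~(\ref{ass}) on $[0,\infty)$ with some constants. It therefore satisfies
Eq.~(\ref{con}). We denote its function $g$ by $g^0$.

Now let $f=a$ or $w$. We fix
\[
M=1+\sup_\tau\|a^0\|_\infty,\qquad L_0=1+\sup_\tau\|g^0\|_2 .
\]
Since $\dtau\phi=\frac32|g|^2$, there is $L_1$ depending only on $L_0$ such
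that $\|g\|_2\le L_0$ on $[0,\tau]$ implies $\|ge^{-i\phi}\|_2\le L_1\jt^2$.
Put $L=L_1+1$. Let $[0,\tau_*)$ be the maximal interval on which $f$ exists
with $\|f\|_\infty<M$ and $\|f\|_2<L\jt^2$. It is nonempty for small $\eps$,
and Eqs.~(\ref{ass}), (\ref{con}) and (\ref{near}) hold on it.

For any fixed $\tau_1$, Eq.~(\ref{near}) and Gronwall's inequality give
$\|\tilde f-a^0\|_2\le C(\tau_1)\eps$ for $\tau<\min(\tau_1,\tau_*)$. Beyond
$\tau_1$ we use the bounds on $\dtau g$ and $\dtau g^0$. Thus
\[
\|g-g^0\|_2\le C(\tau_1)\eps+Ce^{-\tau_1/3}\qquad\mbox{on }[0,\tau_*).
\]
Choose first $\tau_1$ large and then $\eps$ small, so that $\|g-g^0\|_2\le1/4$
and $\|f-\tilde f\|_2\le1/4$. Then $\|f\|_\infty\le M-1/2$ and
$\|f\|_2\le(L-1/2)\jt^2$, which forces $\tau_*=\infty$.

Consequently $a$ is global, $|a|$ and $|b|$ are bounded by $M$, and
Eq.~(\ref{con}) holds for all $\tau\ge0$. Write
$\Res[f]=\dtau f-F_1(f)-G(f)$. Since $\|(1-S)b\|_s\le C\mu^N\|b\|_{s+8N}$,
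Eq.~(\ref{exact}) gives
\begin{equation}
\|\Res[b]\|_s+\|v-v_N[b]\|_s\le C\eps^{2N}e^{-N\tau}\jt^C\quad
\mbox{for every }s.\label{res}
\end{equation}

\medskip
(IV) As the last step, we compare $b$ with exact solutions of Eq.~(\ref{rge}).
Let $d=b-a$ and $\Delta=\eps^{2N}$. Then, for every $s$,
\begin{equation}
\|d(0)\|_s+e^{\tau/3}\|\Res[b]\|_s\le C\Delta .\label{small}
\end{equation}
We use the identity $|b|^2b-|a|^2a=(|a|^2+|b|^2)d+ab\bar d$ together with
Eqs.~(\ref{G}) and (\ref{con}) to get
\[
\dtau\|d\|_s\le(K+Ce^{-\tau/3})\|d\|_s+C\jt^C\|d\|_{s-1}+C\Delta,
\]
where the middle term is absent for $s=0$. Induction on $s$ gives
$\|d\|_s\le C\Delta\jt^Ce^{K\tau}$. Interpolating with $s\ge36(K+1)$, we find
$\|d\|_3\le Ce^{\tau/12}(\Delta+\|d\|_0)$. Put $\delta=\Delta+\|d\|_*$. In the
notation (\ref{P}),
\[
\|P[b]-P[a]\|_1
=\|\tfrac i2\sigma\pdY^2d+G(b)-G(a)+\Res[b]\|_1\le Ce^{-\tau/4}\delta .
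\]
With $n=|b|^2-|a|^2$, we have at each $Y$
\begin{align*}
\dtau d&=-\tfrac{3i}2|b|^2d-\tfrac{3i}2na+P[b]-P[a],\\
\dtau n&=2\re\left\{\bar d\,P[b]+\bar a\,(P[b]-P[a])\right\}.
\end{align*}
The term $-\frac{3i}2|b|^2d$ does not change $|d|$. Integrating the second
equation and then the first, we obtain
\[
\delta(\tau)\le C\jt\left(\Delta+\int_0^\tau e^{-\tau'/4}\delta(\tau')\,d\tau'
\right).
\]
Gronwall's inequality for $\delta/\jt$ gives $\delta\le C\Delta\jt$. Together
with Eq.~(\ref{res}) and the Lipschitz property of $v_N$, this proves
Eq.~(\ref{main1}). If we take $N=1$ and replace $a$ by $a^0$, then
Eq.~(\ref{small}) holds with $\Delta=\eps$ by Eq.~(\ref{init}). The same
argument proves Eq.~(\ref{main3}).

To construct $a^\sharp$ we improve the approximate solution $b$ and then solve
from infinity, a strategy used for final-state problems in Ref.~\cite{ls2}. We
say that a function is $O_\beta$ if each of its $H^s$ norms is at most
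$C\eps^{2N}e^{-\beta\tau}\jt^C$. Suppose that $f-b$ is $O_N$ and that $\Res[f]$
is $O_\beta$ with $\beta\ge N$. By Eq.~(\ref{res}) this holds for $f=b$ and
$\beta=N$. Write $b=ge^{-i\phi}$. By Eq.~(\ref{con}), $g$ has a limit
$g_\infty$, and $\|g-g_\infty\|_s\le Ce^{-\tau/3}$. The real-linear operator
${\cal N}\eta=-3ig_\infty\re(\bar g_\infty\eta)$ satisfies ${\cal N}^2=0$.
Hence
\[
\eta(\tau)=\int_\tau^\infty[1+(\tau-\tau'){\cal N}]
\left(e^{i\phi}\Res[f]\right)(\tau')\,d\tau'
\]
is $O_\beta$ and solves $\dtau\eta={\cal N}\eta-e^{i\phi}\Res[f]$. The function
$h=e^{-i\phi}\eta$ is also $O_\beta$, and
\[
\dtau h+\tfrac{3i}2|b|^2h+3ib\re(\bar bh)+\Res[f]=O_{\beta+1/3},
\]
where the remainder comes from $g-g_\infty$. The other terms of $\Res[f+h]$ are
$-\frac i2\sigma\pdY^2h$, the difference $G(f)-G(f+h)$, and products of $h$
with $h$ or $f-b$ (or their conjugates). All of them are $O_{\beta+1/3}$. Thus
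$f+h$ satisfies our supposition with $\beta+1/3$ in place of $\beta$. After
finitely many steps we have a function $f$ for which
\[
\beta>K_1=\tfrac92(M+2)^2 .
\]
For small $\eps$ it satisfies $|f|\le M+1$.

For each positive integer $l$, solve Eq.~(\ref{rge}) backward from
$a_l(l)=f(l)$, and put $d_l=a_l-f$. As long as $\|d_l\|_1\le1$, we have
\begin{align*}
\bigl|\dtau\|d_l\|_0\bigr|&\le(K_1+Ce^{-\tau/3})\|d_l\|_0+\|\Res[f]\|_0,\\
\bigl|\dtau\|d_l\|_1\bigr|&\le(K_1+Ce^{-\tau/3})\|d_l\|_1
+C\jt^2\|d_l\|_0+\|\Res[f]\|_1 ,
\end{align*}
where we used $\|\pdY f\|_\infty\le C\jt^2$. Since $\beta>K_1$, backward
integration gives $\|d_l\|_1\le C\eps^{2N}e^{-\beta\tau}\jt^C$ uniformly in
$l$. For small $\eps$ this is less than $1/2$, so $a_l$ exists on $[0,l]$. The
$L^2$ estimate for the difference of two solutions gives
\[
\|a_{l'}-a_l\|_0\le Ce^{K_1l}\|d_{l'}(l)\|_0
\le Ce^{(K_1-\beta)l}(1+l)^C,\qquad\tau\le l\le l'.
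\]
Therefore $a_l$ converges in $L^2$, locally uniformly in $\tau$, and it is
locally bounded in $H^1$. Passing to the limit in Duhamel's formula, we obtain a
global $H^1$ solution $a^\sharp$ with
$\|a^\sharp-b\|_1\le C\eps^{2N}e^{-N\tau}\jt^C$. With Eq.~(\ref{res}) this
gives Eq.~(\ref{main2}), and the proof is complete.

The result also shows when the usual approximation
$u_{\rm NLS}=q(\hat T,X)e^{i\theta}+c.c.$, obtained with $t$ as the RG
parameter, breaks down. For bounded $Y$ and $1\le T\le C/\eps$ we have
\[
\frac{\hat T}T=1+c\eps Y+O(\eps^2),\quad \frac X{\hat T}=Y+O(\eps),\quad
\theta+\frac{X^2}{2\hat T}=-\rho-\frac c2\eps TY^3+O(\eps).
\]
We express $q$ through Eq.~(\ref{lens}) and use Eqs.~(\ref{con}) and
(\ref{main3}). This gives
\[
T^{1/2}(u-u_{\rm NLS})=a^0z\left(1-e^{-ic\eps TY^3/2}\right)+c.c.
+O(\eps\log^2\eps).
\]
Thus, for bounded $Y$, the relative error of $u_{\rm NLS}$ is small while
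$t\ll\eps^{-3}$. If $k\ne0$ and $A\ne0$, Eq.~(\ref{a0}) shows that it becomes
of order one at times of order $\eps^{-3}$. By Eq.~(\ref{main3}), the same
function $q$ read in proper time and rapidity remains accurate while
$\log T\ll\eps^{-1}$.

\medskip
In summary, renormalization in proper time gives amplitude equations for
Eq.~(\ref{kg}) whose errors are controlled at every order and for all time,
with no restriction on the size of the envelope. Matched at $\rho=\eps^{-2}$,
the $N$-th equation has small relative error up to $\rho=\exp[o(\eps^{-2N})]$.
Matched at infinity, it has relative error $O(\eps^{2N})$ for all
$\rho\ge\eps^{-2}$. These two estimates use amplitudes matched to the exact
solution, whereas Eq.~(\ref{main3}) needs only the envelope $A$. The proof
relies on Lorentz invariance and on dispersive decay, and it makes no assertion
about the two dissipative examples of Ref.~\cite{mn}.

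\end{document}
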